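\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\hfal}{h_{\mathrm{Fal}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Short Proof of Uniform Mordell--Lang Plus Bogomolov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ge's uniform ``Mordell--Lang plus Bogomolov'' theorem. Like the original, it starts from R\'emond's form of Vojta's inequality and from the New Gap Principle. We put the origin at the center of an almost smallest ball that contains enough points of the subvariety. After this choice, a single covering counts the large and the small points together.
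\end{abstract}

\maketitle

\section{Introduction}
All varieties are defined over $\bar\QQ$ and are identified with their sets of $\bar\QQ$-points. Let $A$ be a nonzero abelian variety, $L$ a symmetric ample line bundle on $A$, and $\hat h$ its N\'eron--Tate height. For a finitely generated subgroup $\Gamma\leq A$ and $\epsilon>0$, put
\[
\Gamma'_\epsilon:=\{\gamma+z:\ m\gamma\in\Gamma\text{ for some }m\geq1,\ \hat h(z)<\epsilon\}.
\]
A \emph{coset} is a translate of an abelian subvariety. Poonen \cite{Poonen} and Zhang \cite{Zhang} proved that if an integral closed subvariety $X\subseteq A$ is not a coset, then $X\cap\Gamma'_\epsilon$ fails to be Zariski dense in $X$ once $\epsilon$ is small enough. This combines the Mordell--Lang and Bogomolov conjectures. R\'emond \cite{RemMLB} extended the theorem to all semiabelian varieties by Vojta's method.

The \emph{special locus} $\Sp(X)$ is the union of the cosets of positive dimension lying in $X$. It is closed \cite[Theorem 4]{Kawamata}, and we write $X^\circ$ for its complement in $X$. Our purpose is to reprove the following uniform statement \cite[Theorem 1.2]{Ge}.

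\begin{theorem}[Ge]\label{main}
For all $g,d\geq 1$ there are positive constants $\epsilon=\epsilon(g,d)$ and $c=c(g,d)$ such that
\[
\#(X^\circ\cap\Gamma'_\epsilon)\leq c^{1+\rho}
\]
whenever $\dim A\leq g$, $\deg_LX\leq d$ and $\Gamma$ has rank $\rho$.
\end{theorem}

We use two deep results: R\'emond's form of Vojta's inequality \cite{RemVojta}, and the New Gap Principle of Gao, Ge and K\"uhne \cite{GGK}. Both are also quoted in \cite{Ge}, and neither involves a subgroup or its neighborhood. The proof in \cite{Ge} further needs R\'emond's generalized Mumford inequality \cite{RemCount}, a study of isolated points in the fibers of a difference map, a preliminary finiteness theorem, and a pigeonhole argument that eliminates the height of $X$. It makes four covering arguments and applies the induction hypothesis to three different kinds of subvarieties. We dispense with these further steps, make one covering, and apply the induction hypothesis once.

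Call a ball for the N\'eron--Tate norm \emph{heavy} if the points of $X^\circ$ in it lie on no proper closed subset of $X$ of small degree. The points in a heavy ball determine $X$. An elementary height estimate then shows that two heavy balls of radius $t$ are at distance $O(t)$. Now put the origin at the center of an almost smallest heavy ball. Vojta's inequality applies outside a fixed multiple of that ball, and no ball is heavy whose radius is small compared with its distance from the origin. This is all that the count requires. Every estimate tolerates a small relative error, so the $\epsilon$-neighborhood needs no separate treatment.

Several ideas come from earlier work. Bounding the height of $X$ by interpolation is due to R\'emond \cite[Lemme 3.1]{RemCount}, and a radius is also minimized over a set of centers in \cite[\S3.3]{Ge}, which builds on \cite{RemCount,DP}. A gap principle whose radius grows with the center was proved for curves by Yuan \cite{YuanBig}, who used it in place of Mumford's inequality \cite{YuanVojta}. The closest work is that of Han, Luo and Yu \cite{HLY}. They carry this strategy to higher dimension to prove the uniform Mordell--Lang conjecture for semiabelian varieties. Our Corollary \ref{center}(2) is a version of their Theorem 1.3, and our count follows the same strategy. They obtain that theorem from equidistribution and adelic line bundles in families, with a recursion on the Hilbert scheme. Our contribution is the short argument of \S\ref{small}, which deduces it, for abelian varieties, from the statement of the New Gap Principle.

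It costs nothing to prove a little more. Give $V:=A(\bar\QQ)\otimes\RR$ the inner product with $|P|^2=\hat h(P)$. For an affine subspace $W\subseteq V$ and $t>0$, put
\[
W_t:=\{P\in A:\dist(P,W)^2<t\}.
\]
Put $h_A:=\max\{1,\hfal(A)\}$, where $\hfal$ is the stable Faltings height. Let $\eta(A)\geq1$ be the infimum of $h_B$ over the nonzero abelian subvarieties $B\subseteq A$.

\begin{theorem}\label{strong}
There are positive constants $\epsilon=\epsilon(g,d)$ and $c=c(g,d)$ such that, if $\dim A\leq g$, $\deg_LX\leq d$ and $W\subseteq V$ is an affine subspace of finite dimension $\rho$, then
\begin{enumerate}
\item $X^\circ\cap W_{\epsilon\eta(A)}$ has at most $c^{1+\rho}$ points;
\item $X\cap W_{\epsilon\eta(A)}$ is covered by at most $c^{1+\rho}$ cosets contained in $X$.
\end{enumerate}
\end{theorem}

For $W=\Gamma\otimes\RR$ we have $\Gamma'_\epsilon\subseteq W_{\epsilon\eta(A)}$. So (1) contains Theorem \ref{main} and the refinement indicated in \cite[\S7]{Ge}, and (2) contains \cite[Theorem 1.2$'$]{Ge}. Part (1) is proved in \S\ref{proof} and part (2) in \S\ref{cosets}.

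\medskip
\begin{center}
\textbf{Notations and Conventions}
\end{center}
\medskip

\begin{tabular}{ll}
$g$, $d$ & upper bounds for $\dim A$ and $\deg_LX$.\\
$r$, $l$ & the numbers $\dim X$ and $\deg_LA$.\\
$\deg Y$ & the sum of the degrees of all irreducible components of $Y$.\\
$h(P)$ & the absolute logarithmic Weil height.\\
$[Y]$ & the Chow point of an integral subvariety $Y\subseteq\PP^n$.\\
$h(Y)$ & the Weil height of $[Y]$.\\
$a\ll b$ & $a\leq Cb$ for some $C$ depending only on $g$ and $d$.
\end{tabular}

\medskip
Replacing $L$ by $L^{\otimes4}$ multiplies $\hat h$ by $4$ and degrees by at most $4^g$. So we assume from now on that $L$ is the fourth power of a symmetric ample line bundle. It then gives a projectively normal embedding of $A$, and of each abelian subvariety.

\section{Technical Lemmas}
The three lemmas of this section are standard, and we include their proofs. The height on a product of projective spaces is the sum of the heights on the factors.

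\begin{lemma}\label{finite}
Let $E,E'$ be products of projective spaces and let $Z\subseteq E\times E'$ be constructible. There is $C=C(Z)$ such that $h(y)\leq C(1+h(x))$ for every $(x,y)\in Z$ for which the fiber $Z_x$ is finite.
\end{lemma}
\begin{proof}
Pass to the standard affine charts and bound each coordinate of $y$ separately. Projections of constructible sets are constructible, so we may assume $Z\subseteq\mathbb A^k\times\mathbb A^1$. Splitting $Z$ into finitely many pieces, we may assume that it is given by polynomial conditions $F_1=\dots=F_s=0$, $F_0\neq0$. If $Z_x$ is finite and nonempty, one of $F_1(x,T),\dots,F_s(x,T)$ is a nonzero polynomial in $T$. Its coefficients have height $O(1+h(x))$, hence so does its root $y$.
\end{proof}

Recall that for integral $Y\subseteq\PP^n$ of given dimension and degree, the pairs $(P,[Y])$ with $P\in Y$ form a constructible set. By Chevalley's theorem, any condition built from such incidences with logical connectives and quantifiers is again constructible.

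\begin{lemma}\label{interpolation}
Let $Y\subseteq\PP^n$ be integral of degree $e$. If $\Xi\subseteq Y$ lies in no proper closed subset of $Y$ of degree at most $e^2$, then
\[
h(Y)\leq C(n,e)\Bigl(1+\sup_{P\in\Xi}h(P)\Bigr).
\]
\end{lemma}
\begin{proof}
Put $N:=\binom{n+e}{n}$. By linear algebra there are $P_1,\dots,P_N\in\Xi$, not necessarily distinct, such that every form of degree $e$ vanishing at them vanishes on $\Xi$. By B\'ezout's theorem and the hypothesis, such a form vanishes on $Y$. An integral variety of degree $e$ is cut out, as a set, by forms of degree $e$. Hence $Y$ is the only integral variety of its dimension and degree through $P_1,\dots,P_N$. Apply Lemma \ref{finite} with $x=(P_1,\dots,P_N)$ and $y=[Y]$.
\end{proof}

\begin{lemma}\label{net}
The unit ball of an $m$-dimensional Euclidean space is covered by at most $(1+2/\delta)^m$ closed balls of radius $\delta$.
\end{lemma}
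\begin{proof}
Take as centers a maximal subset with mutual distances greater than $\delta$. The balls of radius $\delta/2$ around them are disjoint and lie in a ball of radius $1+\delta/2$. Compare volumes.
\end{proof}

\section{Large Points}
The only fact we need about large points is Vojta's inequality. We state it together with the choice of coordinates in which it is uniform.

\begin{theorem}[R\'emond]\label{vojta}
Each $(A,L)$ has an embedding $A\subseteq\PP^n$, given by a basis of $H^0(A,L)$, for which the following hold with a constant $c_1=c_1(g,d,l)>1$.
\begin{enumerate}
\item For all $P\in A$ we have $|\hat h(P)-h(P)|\leq c_1h_A$.
\item Let $X\subseteq A$ be integral of dimension $r\geq1$ and degree at most $d$. If $P_0,\dots,P_r\in X^\circ$ and
\[
\langle P_i,P_{i+1}\rangle\geq(1-1/c_1)|P_i||P_{i+1}|,\qquad |P_{i+1}|\geq c_1|P_i|\qquad(0\leq i<r),
\]
then $|P_0|^2\leq c_1\max\{h_A,h(X)\}$.
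\end{enumerate}
\end{theorem}

Part (2) is \cite[Th\'eor\`eme 1.1]{RemVojta}. The bound there involves three heights. The first is the projective height of $X$, which differs from our $h(X)$ by an amount bounded in terms of $n$ and $d$. The other two are $\sup|\hat h-h|$ and the height of the addition formulas. For a suitable basis these two are $O_{g,l}(h_A)$, which also gives (1); see \cite[Appendix A]{GGK}, and \cite{DP}, \cite[\S8]{DGH}.

One says that $X$ \emph{generates} $A$ if $A$ is the smallest abelian subvariety containing $X-X$. In that case $l\ll1$ by \cite[\S2.2]{GGK}. Then $n=l/(\dim A)!-1\ll1$, and we may take $c_1=c_1(g,d)$.

\section{Small Points}\label{small}
In this section $X$ generates $A$, we have $r\geq1$ and $X^\circ\neq\emptyset$, and $A$ is embedded as in Theorem \ref{vojta}. These assumptions pass to all translates of $X$.

\begin{theorem}[New Gap Principle, {\cite[Theorem 1.2]{GGK}}]\label{gap}
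There are positive constants $c_2=c_2(g,d)$ and $D=D(g,d)$ such that the points $P\in X^\circ$ with $\hat h(P)\leq c_2h_A$ lie in a proper closed subset of $X$ of degree at most $D$.
\end{theorem}

We enlarge $D$ to an integer $D\geq d^2$. For $Q\in A$ and $t>0$ put
\[
\BB(Q,t):=\{P\in A:|P-Q|\leq t\}.
\]
This ball is \emph{light} if $X^\circ\cap\BB(Q,t)$ lies in a proper closed subset of $X$ of degree at most $D$, and \emph{heavy} otherwise. Translations preserve degrees, so the notion is unchanged when $X$ and the ball are translated together.

\begin{prop}\label{twoballs}
There is $c_3=c_3(g,d)\geq1$ such that, if $\BB(Q_0,t)$ and $\BB(Q,t)$ are both heavy, then
\[
\max\{h_A,\ h(X-Q_0),\ |Q-Q_0|^2\}\leq c_3^2t^2.
\]
\end{prop}
\begin{proof}
After a translation, $Q_0=0$. Theorem \ref{gap} gives $1\leq h_A\ll t^2$. By Theorem \ref{vojta}(1), every $P\in\BB(0,t)$ therefore has $h(P)\ll t^2$. The ball $\BB(0,t)$ is heavy for both $X$ and $X':=X-Q$, so Lemma \ref{interpolation} gives
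\[
h(X)\ll t^2,\qquad h(X')\ll t^2.
\]

It remains to recover $Q$ from $X$, $X'$ and the group law. Let $G\subseteq(\PP^n)^3$ be the graph of the addition on $A$, in the Segre embedding. Its degree is $\ll1$, because its hyperplane class on $G\cong A^2$ is $3(p_1^*L+p_2^*L)$ minus the nef class $(p_1-p_2)^*L$. Its torsion points are Zariski dense and have height at most $3c_1h_A$. So Lemma \ref{interpolation} also gives $h(G)\ll t^2$.

Consider the following condition on $T\in\PP^n$:
\[
\text{for every }x\in X'\text{ there is }y\in X\text{ with }(x,T,y)\in G.
\]
It defines a constructible set of tuples $([X],[X'],[G],T)$. This set depends only on $n$ and on the dimensions and degrees of the three varieties, so there are finitely many possibilities for it given $g$ and $d$. For our $X,X',G$ the solutions $T$ form the set $Q+\Stab(X)$, which is finite because $X^\circ\neq\emptyset$. Lemma \ref{finite} gives $h(Q)\ll t^2$, and then Theorem \ref{vojta}(1) gives $|Q|^2\ll t^2$.
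\end{proof}

\begin{cor}\label{center}
Put $c_4:=3c_3\sqrt{c_1}$. There are $Q_0\in A$ and $R>0$ such that
\begin{enumerate}
\item $c_1\max\{h_A,h(X-Q_0)\}\leq R^2$;
\item for every $Q\in A$, the ball with center $Q$ and radius $\max\{R,|Q-Q_0|\}/c_4$ is light.
\end{enumerate}
\end{cor}
\begin{proof}
Heavy balls exist. Indeed, take a finite linear projection $X\to\PP^r$. The preimages of the points whose coordinates are roots of unity have bounded height, and those in $X^\circ$ are Zariski dense in $X$. By Proposition \ref{twoballs} with $Q=Q_0$, every heavy ball has radius at least $1/c_3$. So we can choose a heavy ball $\BB(Q_0,t_0)$ such that every heavy ball has radius at least $t_0/2$. Put $R:=c_3\sqrt{c_1}\,t_0$. Then (1) follows from Proposition \ref{twoballs}.

Suppose that $\BB(Q,t)$ is heavy. Then $t_0\leq 2t$, so $\BB(Q_0,2t)$ and $\BB(Q,2t)$ are both heavy, and $|Q-Q_0|\leq2c_3t$. Also $R\leq 2c_3\sqrt{c_1}\,t$. Hence $\max\{R,|Q-Q_0|\}<c_4t$, which proves (2).
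\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
We no longer assume that $X$ generates $A$. Fix $\delta=\delta(g,d)>0$ and an integer $M=M(g,d)$ such that
\[
5\delta\leq1/c_4,\qquad 8\delta^2\leq1/c_1,\qquad (1+\delta)^{M-1}\geq c_1,
\]
and put $c_5:=(g+1)M(1+2/\delta)$.

\begin{prop}\label{cover}
Let $X\subseteq A$ be integral of dimension $r\geq1$, and let $W\subseteq V$ be an affine subspace of dimension $\rho$. Then $\Sigma:=X^\circ\cap W_{\delta^2\eta(A)}$ is covered by at most $c_5^{1+\rho}$ proper closed subsets of $X$, each of degree at most $D$.
\end{prop}
\begin{proof}
We may assume $X^\circ\neq\emptyset$, and we may translate $X$ and $W$ together by any point of $A$. First translate so that $0\in X$. Then $X$ lies in an abelian subvariety $B$ which it generates. Neither $X^\circ$ nor $\hat h$ changes when it is computed in $(B,L|_B)$. Apply Corollary \ref{center} to $X\subseteq B$, and translate again so that $Q_0=0$. Note that $R^2\geq h_B\geq\eta(A)$.

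Let $U$ be the linear span of $W$, so that $\dim U\leq1+\rho$. For $P\in\Sigma$ put
\[
w(P):=\max\{R,|P|\},\qquad u(P):=P/w(P)\in V.
\]
Then $|u(P)|\leq1$ and $\dist(u(P),U)\leq\delta$. Cover the unit ball of $U$ by balls of radius $\delta$ as in Lemma \ref{net}, and assign to each $P$ one ball containing the orthogonal projection of $u(P)$ to $U$. This divides $\Sigma$ into at most $(1+2/\delta)^{1+\rho}$ \emph{classes}, and
\[
|u(P)-u(P')|\leq4\delta\qquad\text{for $P,P'$ in the same class.}
\]
The \emph{level} of $P$ is the integer $k\geq0$ with $(1+\delta)^k\leq w(P)/R<(1+\delta)^{k+1}$.

\smallskip
\emph{The points of given class and level lie in one light ball.} Fix such a point $P$. Any other one $P'$ has $|w(P')-w(P)|\leq\delta w(P)$, so
\[
|P'-P|\leq w(P)\,|u(P')-u(P)|+|w(P')-w(P)|\,|u(P')|\leq5\delta w(P).
\]
Thus $P'$ lies in $\BB(P,w(P)/c_4)$, which is light by Corollary \ref{center}(2).

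\smallskip
\emph{At most $(r+1)M$ levels occur in a class.} Suppose that levels $k_0<k_1<\dots<k_{(r+1)M}$ occur. For $0\leq i\leq r$ choose $P_i$ in the class, of level $k_{(i+1)M}$. These levels are positive and differ by at least $M$. Hence $|P_i|=w(P_i)>R$ and
\[
|P_{i+1}|\geq(1+\delta)^{M-1}|P_i|\geq c_1|P_i|.
\]
The $u(P_i)$ are unit vectors, so
\[
\frac{\langle P_i,P_{i+1}\rangle}{|P_i||P_{i+1}|}=1-\frac12|u(P_i)-u(P_{i+1})|^2\geq1-8\delta^2\geq1-\frac1{c_1}.
\]
Theorem \ref{vojta}(2) for $X\subseteq B$ and Corollary \ref{center}(1) now give $|P_0|\leq R$, a contradiction.

\smallskip
So $\Sigma$ is covered by at most $(r+1)M(1+2/\delta)^{1+\rho}\leq c_5^{1+\rho}$ light balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}(1) and Theorem \ref{main}]
By induction on $r$ we find constants $\epsilon_r(g,d)>0$ and $C_r(g,d)\geq1$ that work when $\dim X\leq r$. For points take $\epsilon_0=C_0=1$. For $r\geq1$ put
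\[
\epsilon_r(g,d):=\min\{\delta^2,\epsilon_{r-1}(g,D)\},\qquad C_r(g,d):=Dc_5\,C_{r-1}(g,D).
\]
Suppose $1\leq\dim X\leq r$ and write $\epsilon=\epsilon_r(g,d)$. By Proposition \ref{cover}, the set $X^\circ\cap W_{\epsilon\eta(A)}$ is covered by at most $Dc_5^{1+\rho}$ integral subvarieties $Y\subsetneq X$ of degree at most $D$. Since $X^\circ\cap Y\subseteq Y^\circ$, each $Y$ contains at most $C_{r-1}(g,D)^{1+\rho}$ points of this set. The total is at most $C_r(g,d)^{1+\rho}$. Taking $r=g$ finishes the proof.
\end{proof}

\section{Finiteness of Cosets}\label{cosets}
The passage from points to cosets is geometric; compare \cite[\S6]{Ge}. The next lemma is known from work of Bogomolov \cite{Bogomolov} and R\'emond \cite[\S4]{RemCount}. We prove it by running the classical argument with one-parameter subgroups in a family.

\begin{lemma}\label{special}
We have $\deg_L\Sp(X)\ll1$.
\end{lemma}
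\begin{proof}
We may assume that $X$ generates $A$, so that $l\ll1$. The polarized pairs $X\subseteq A$ are then fibers of finitely many families $\mathcal X\subseteq\mathcal A\to S$, where $\mathcal A$ is a polarized abelian scheme over a variety $S$ and $\mathcal X$ is closed; see \cite[\S3]{GGK}. After stratifying $S$, choose a basis $\partial_1,\dots,\partial_m$ of invariant vector fields on $\mathcal A/S$, and write $\partial_v=\sum v_i\partial_i$.

Consider the pairs $(x,v)\in\mathcal X\times\PP^{m-1}$ such that $(\partial_v^kf)(x)=0$ for all $k\geq0$ and all local equations $f$ of $\mathcal X$. They form a closed set, so their image $\mathcal Z$ in $\mathcal X$ is closed. If $x$ lies over $s\in S$, then by Taylor's formula the condition says that $x+\exp(\CC v)\subseteq\mathcal X_s(\CC)$. The Zariski closure of $\exp(\CC v)$ is a nonzero abelian subvariety, and every nonzero abelian subvariety contains such a subgroup. Hence $\mathcal Z_s=\Sp(\mathcal X_s)$. The fibers of the projective morphism $\mathcal Z\to S$ have bounded degree.
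\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}(2)]
We use induction on $r$, for all $d$ at once. The case $r=0$ is clear. If $\Sp(X)\neq X$, apply part (1) to $X^\circ$ and the induction hypothesis to the components of $\Sp(X)$. Their number and degrees are bounded by Lemma \ref{special}.

If $\Sp(X)=X$, then the identity component $B$ of $\Stab(X)$ is nonzero, by \cite[Theorem 10.9]{Ueno} and \cite[Theorem 4]{Kawamata}. We have $\Stab(X)=\bigcap_{x\in X}(X-x)$, and each $X-x$ is cut out by forms of degree $d$. So B\'ezout's theorem gives $\deg_LB\leq d^{r+1}$.

Let $B'$ be the identity component of $\{a\in A:(t_a^*L)|_B\cong L|_B\}$, where $t_a$ is translation by $a$. This is the complement of $B$ given by Poincar\'e's reducibility theorem. The addition $\sigma:B'\times B\to A$ is an isogeny of degree
\[
\#(B\cap B')\leq h^0(B,L|_B)^2\leq(\deg_LB)^2\ll1,
\]
and $\sigma^*L\cong L|_{B'}\boxtimes L|_B$ by the seesaw principle. In particular $V$ is the orthogonal sum of $B'\otimes\RR$ and $B\otimes\RR$. Let $p$ be the projection to the first summand.

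Put $Y:=X\cap B'$. Then $\sigma^{-1}(X)=Y\times B$, so $\dim Y<r$ and $\deg_LY\leq d\deg\sigma\ll1$. Each $P\in X$ can be written $y+b$ with $y\in Y$ and $b\in B$, and then $\dist(y,p(W))\leq\dist(P,W)$. Therefore
\[
X\cap W_t\subseteq\bigl(Y\cap p(W)_t\bigr)+B\qquad\text{for all }t>0.
\]
Apply the induction hypothesis to $p(W)$ and to the components of $Y\subseteq A$, and add $B$ to each of the resulting cosets.
\end{proof}

\section{Further Comments}
In \cite[\S7]{Ge} it is asked whether a uniform bound persists for the points $P\in X^\circ$ with
\[
\dist(P,\Gamma\otimes\RR)\leq\alpha|P|+\beta,
\]
where $\alpha,\beta>0$ depend only on $g$ and $d$. It does not, because the condition is not invariant under translation. Fix a curve $C$ of genus $2$ in its Jacobian, and $t>0$ such that $C\cap\BB(0,t)$ is infinite. Given $\alpha>0$, choose $Q$ with $|Q|\geq t+t/\alpha$, and put $X=C+Q$ and $\Gamma=\ZZ Q$. Each of the infinitely many $P\in X\cap\BB(Q,t)$ satisfies $\dist(P,\RR Q)\leq t\leq\alpha|P|$.

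For curves, the choice of origin is the only obstruction. The proof of Proposition \ref{cover} used only that $\dist(P,W)\leq\delta w(P)$, and we have $R\geq1$. So for each curve $X\subseteq A$ there is a point $Q_0\in A$, independent of $W$, such that at most $Dc_5^{1+\rho}$ points $P\in X^\circ$ satisfy $\dist(P,W)\leq\frac\delta2(|P-Q_0|+1)$.

\end{document}
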